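\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\tL}{\mathtt L}
\newcommand{\tR}{\mathtt R}

\title[Beyond Boxes]{Beyond Boxes: Affine Growth, Connectedness, and Point Modules of Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell proved that for a word of linear subword complexity, the number of
maximal extendable boxes of a fixed positive dimension is eventually affine.
These boxes index the irreducible components of the truncated point spaces of
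a monomial algebra. We extend the theorem to every connected graded algebra $A$,
generated in degree one, that has a homogeneous element $f$ of positive degree
with $\liminf\dim(A/fA)_n<\infty$. We then show that this hypothesis cannot be
replaced by primeness and quadratic growth: there is such an algebra whose point
spaces have unbounded dimension and whose component count fails to be eventually
affine in every positive dimension. Finally, for words of linear complexity we
show that the number of connected components differs from the complexity function
by an eventually affine function. The last two results settle both questions in
Bell's paper.
\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf w}$ be a right-infinite word over a finite alphabet $\Sigma$, with
subword complexity $p_{\bf w}$ and shift orbit closure
$\Lambda_{\bf w}\subseteq\Sigma^{\mathbb N}$. An $N$-\emph{box} is a set of words
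$S_0S_1\cdots S_{N-1}$ with $\emptyset\ne S_i\subseteq\Sigma$, and its
\emph{dimension} is $\sum(|S_i|-1)$. It is \emph{extendable} if one infinite word
${\bf z}$ satisfies $u{\bf z}\in\Lambda_{\bf w}$ for all $u$ in the box. Let
$B^{(d)}_{\bf w}(N)$ count the maximal extendable $N$-boxes of dimension $d$.
The main theorem of Bell \cite[Theorem 1.1]{Bell} says that if
$p_{\bf w}(n)\le Cn$ for all large $n$, then extendable boxes have dimension at
most $C+1$, and $B^{(d)}_{\bf w}(N)$ is eventually affine in $N$ for each $d\ge1$.

This is a statement about point modules. Throughout the paper $K$ is an
algebraically closed field, and a \emph{graded algebra} is a connected graded
$K$-algebra $A$ generated by the finite-dimensional space $A_1$. A point module
over $A$ is given by a sequence of points of the projective space $\PP(A_1^*)$.
The first $N$ terms of these sequences form a projective variety $X_N(A)$, which
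is denoted $\mathcal P_{N-1}(A)$ in \cite{Bell}. We put
\[
B_A^{(d)}(N)=\#\{\text{irreducible components of $X_N(A)$ of dimension $d$}\}.
\]
For the monomial algebra $A_{\bf w}$, whose nonzero monomials are the subwords of
${\bf w}$, the work of Bell and Greenfeld \cite{BG} gives
$B_{A_{\bf w}}^{(d)}=B^{(d)}_{\bf w}$.

Bell deduced eventual affine growth for semiprime monomial algebras of quadratic
growth, that is, with $\sum_{i\le n}\dim A_i=O(n^2)$
\cite[Theorem 7.1]{Bell}. He asked whether the word ``monomial'' can be deleted
\cite[Question 8.2]{Bell}. The earlier results in this direction rest on other
hypotheses. Artin and Stafford \cite{AS95,AS00} described graded domains and
noetherian semiprime graded algebras of quadratic growth. Artin and Zhang
\cite{AZ} showed that the truncated point schemes of a strongly noetherian algebra
stabilize. For finitely presented monomial algebras, the numbers of components have
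a rational generating function \cite{BG}.

Our first main result removes the monomial hypothesis and assumes no chain
condition. For $k\ge1$ define
\[
\kappa_k(A)=\liminf_{n\to\infty}\ \min_{f\in A_k}\ \dim_K\bigl(A_n/fA_{n-k}\bigr).
\]

\begin{theorem}\label{thm:affine}
Let $A$ be a graded algebra with $\kappa_k(A)<\infty$ for some $k\ge1$. Then
$\dim X_N(A)\le\kappa_k(A)$ for all $N$. Moreover, for each $d\ge1$ there are
integers $\alpha_d\ge0$ and $\beta_d$ such that
\[
B_A^{(d)}(N)=\alpha_dN+\beta_d
\]
for all sufficiently large $N$.
\end{theorem}

The dimension bound is attained. For the monomial algebra of the subshift
$\{0,1,\ldots,m\}0^\infty$ we have $\kappa_1=m$ and $X_N\cong\PP^m$.
The following consequence lists some convenient sufficient conditions.

\begin{cor}\label{cor:cases}
Let $A$ be a graded algebra with $C=\liminf_n(\dim A_n)/n<\infty$. In each of the
following cases $\dim X_N(A)$ is bounded and $B_A^{(d)}$ is eventually affine for
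every $d\ge1$.
\begin{enumerate}
\item[(i)] There is $f\in A_k$, $k\ge1$, with $\dim\{u\in A_n:fu=0\}\le D$ for all
large $n$. Here $\dim X_N(A)\le kC+D$.
\item[(ii)] Every point module is isomorphic, up to a shift of degree, to
$M_{\ge1}$ for some point module $M$. Here $\dim X_N(A)\le C$.
\item[(iii)] $A$ is semiprime and right Goldie.
\end{enumerate}
\end{cor}

If $A$ is monomial and $f$ is the sum of the letters, the right annihilator of $f$
is spanned by the words with no left extension. For $A_{\bf w}$ there is at most
one such word of each length. So Theorems 1.1, 4.6 and 7.1 of \cite{Bell} are
instances of (i) with $k=1$, and even in those cases the linear bound is now needed
only for infinitely many $n$.

The proof of Theorem~\ref{thm:affine} cuts the point space by a general hyperplane
$f=0$. The section lies in a projective space of bounded dimension, and this takes
over the role played by left-special words in \cite{Bell}. Outside the monomial case
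there are families of point modules in which infinitely many coordinates vary, as
one already sees for $K[x,y]$. We show that these are finitely many curves,
permuted by the shift.

Our second main result answers \cite[Question 8.2]{Bell} in the negative. Both
conclusions of Theorem~\ref{thm:affine} can fail for a prime algebra of quadratic
growth, and one algebra serves for every $d$.

\begin{theorem}\label{thm:prime}
There is a prime graded algebra $A$ on six generators, with $\dim A_n\le48n$ for
all $n\ge1$, such that
\begin{enumerate}
\item[(i)] $\dim X_N(A)\ge\lfloor\log_{20}N\rfloor$ for all $N\ge1$;
\item[(ii)] for every $d\ge1$, the ratio $B_A^{(d)}(N)/N$ has no limit as
$N\to\infty$.
\end{enumerate}
\end{theorem}

The logarithmic order in (i) is the largest that quadratic growth allows; see the end
of \S\ref{sec:sharpness}.

Finally, we turn to connected components. Bell asked whether their number is
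$k$-regular when ${\bf w}$ is $k$-automatic \cite[Question 8.1]{Bell}. The answer is
yes, and it follows from a formula in which automata play no part.

\begin{theorem}\label{thm:connected}
Let ${\bf w}$ be a right-infinite word with $\liminf_n p_{\bf w}(n)/n<\infty$. Then
there are integers $\alpha\ge0$ and $\beta$ such that, for all sufficiently large
$N$, the variety $X_N(A_{\bf w})$ has exactly
\[
p_{\bf w}(N)-\alpha N-\beta
\]
connected components. If ${\bf w}$ is $k$-automatic, the number of connected
components is a $k$-regular function of $N$.
\end{theorem}

We fix notation in \S\ref{sec:background}. Theorem~\ref{thm:affine} and
Corollary~\ref{cor:cases} are proved in \S\ref{sec:affine},
Theorem~\ref{thm:connected} in \S\ref{sec:connected}, and Theorem~\ref{thm:prime}
in \S\ref{sec:sharpness}. These three sections are independent of one another.
Two open problems are stated in \S\ref{sec:questions}.

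\section{Algebraic background}\label{sec:background}

Varieties are reduced, may be reducible, and are identified with their $K$-points.
Write $A=T(V)/I$ with $V=A_1$, and put $\PP=\PP(V^*)$. We write $\PP^{\times n}$ for
the product of $n$ copies of $\PP$, with coordinates $x_0,\ldots,x_{n-1}$. Elements of
$V^{\otimes n}$ are multilinear forms in these coordinates, and we let
$\Gamma_n\subseteq\PP^{\times n}$ be the zero set of $I_n$. Thus $\Gamma_n$ is the
intersection of the Segre variety with the linear subspace $\PP(A_n^*)$. Since $I$ is
an ideal, deleting the first or the last coordinate maps $\Gamma_{n+1}$ into
$\Gamma_n$. The fibres of both maps are linear subspaces of $\PP$.

Following Artin, Tate and Van den Bergh \cite{ATV}, isomorphism classes of right point
modules correspond to the elements of
\[
X=\{x\in\PP^{\mathbb N}:(x_0,\ldots,x_{n-1})\in\Gamma_n\text{ for all }n\}.
\]
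The shift $\sigma$, which deletes $x_0$, maps $X$ into itself and corresponds to
$M\mapsto M_{\ge1}$. For $Y\subseteq X$ we write $Y_N$ for the projection of $Y$ to the
first $N$ coordinates, so that $X_N=X_N(A)$. For fixed $N$, the images of the $\Gamma_n$
in $\PP^{\times N}$ form a descending chain of closed sets, and so they stabilize. The
stable image for $N+1$ maps onto the stable image for $N$. Hence $X_N$ is the image of
$\Gamma_n$ for all large $n$.

A \emph{family} is a subset $Y\subseteq X$ such that every $Y_n$ is closed and
irreducible and $Y=\varprojlim Y_n$. Its \emph{dimension} is $\sup_n\dim Y_n$, and its
\emph{support} is
\[
\supp Y=\{i\ge0:x_i\text{ is not constant on }Y\}.
\]
We use the following observations without further comment.
\begin{itemize}
\item Every irreducible closed subset of $X_N$ equals $Y_N$ for some family $Y$. Indeed,
$X_{n+1}\to X_n$ is a surjection of projective varieties, so each irreducible closed
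subset of $X_n$ is the image of one in $X_{n+1}$.
\item If $Y$ is a family, so is $\sigma Y$. Indeed, suppose every prefix of $z$ is a
prefix of an element of $\sigma Y$. The sets
$\{a:(a,z_0,\ldots,z_{n-1})\in Y_{n+1}\}$ are nonempty, closed and descending, so
$z\in\sigma Y$.
\item If $Y\subseteq Y'$ are families of the same finite dimension, then $Y=Y'$.
\end{itemize}

Suppose that $A$ is a monomial algebra on an alphabet $\Sigma$, and let $\Lambda$ be the
set of infinite words all of whose subwords are nonzero in $A$. A monomial acts on a
point module by a product of coordinates. So $x\in X$ if and only if
$S_0S_1\cdots\subseteq\Lambda$, where $S_i=\{a\in\Sigma:x_i(a)\neq0\}$. It follows that
$X_N$ is the union of the varieties $\prod_{i<N}\PP(K^{S_i})$ attached to the extendable
$N$-boxes, and that its irreducible components correspond to the maximal ones
\cite{BG}, \cite[\S2]{Bell}.

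We also need three standard facts from projective geometry. The first is a form of
Hopf's lemma.

\begin{lemma}\label{lem:geometry}
\leavevmode
\begin{enumerate}
\item[(i)] If $s$ coordinates are nonconstant on an irreducible closed set
$W\subseteq\PP^{\times n}$, then the Segre image of $W$ spans a projective space of
dimension at least $s$.
\item[(ii)] An intersection of quadrics in an $m$-dimensional projective space has at
most $2^m$ irreducible components.
\item[(iii)] Let $\varphi$ be a nonconstant morphism from an irreducible projective
variety $W$ to a projective space, and let $U\subseteq W$ be nonempty and open. Then a
general hyperplane meets $\varphi(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\ell_i\in V$ with $\ell_i(x_i)$ not identically zero on $W$, and put
\[
U_i=\{v(x_i)/\ell_i(x_i):v\in V\}\subseteq K(W).
\]
The span of $W$ has projective dimension $\dim_K(U_0\cdots U_{n-1})-1$. Each $U_i$
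contains $1$. If $x_i$ is nonconstant, then $U_i$ contains some $g\notin K$. As $g$ is
transcendental over $K$, it cannot map a nonzero finite-dimensional subspace of $K(W)$
into itself. So multiplying by $U_i$ raises the dimension by at least one.

(ii) By B\'ezout's theorem, the sum of $2^{\dim Z}\deg Z$ over the components $Z$ of a
closed set does not increase when the set is intersected with a quadric.

(iii) The set $\varphi(U)$ contains the complement of a proper closed subset $F$ of
$\varphi(W)$. A general hyperplane meets $\varphi(W)$ in dimension
$\dim\varphi(W)-1\ge0$, and meets $F$ in a set that is empty or of smaller dimension.
\end{proof}

\section{Eventual affine growth of positive-dimensional components}\label{sec:affine}

Fix $A$ and $k$ with $\kappa=\kappa_k(A)<\infty$. Call $n>k$ \emph{good} if
$\dim(A_n/fA_{n-k})\le\kappa$ for some $f\in A_k$. There are infinitely many good $n$.
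For each of them the inequality holds for general $f$, by semicontinuity of rank. Put
\[
\Gamma_n(f)=\{x\in\Gamma_n:f(x_0,\ldots,x_{k-1})=0\}.
\]

\begin{lemma}\label{lem:section}
Let $n$ be good.
\begin{enumerate}
\item[(i)] For general $f$, the set $\Gamma_n(f)$ has at most $2^\kappa$ irreducible
components. Each of its irreducible closed subsets has dimension less than $\kappa$ and
has fewer than $\kappa$ nonconstant coordinates.
\item[(ii)] Let $Z\subseteq\Gamma_n$ be irreducible and closed, with $x_0$ nonconstant,
and let $U\subseteq Z$ be nonempty and open. For general $f$, some component of
$Z\cap\Gamma_n(f)$ meets $U$, and it has dimension at least $\dim Z-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Gamma_n(f)$ is the intersection of the Segre variety with
$\PP((A_n/fA_{n-k})^*)$. For general $f$ this linear space has dimension less than
$\kappa$. The Segre variety is cut out by quadrics, so (i) follows from
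Lemma~\ref{lem:geometry}(i) and (ii). For (ii), apply Lemma~\ref{lem:geometry}(iii) to
the map $Z\to\Gamma_k\subseteq\PP(A_k^*)$, and note that $Z\cap\Gamma_n(f)$ is cut out of
$Z$ by one equation.
\end{proof}

The next lemma is the analogue of \cite[Lemma 4.2]{Bell}.

\begin{lemma}\label{lem:finite}
We have $\dim X_N\le\kappa$ for all $N$. There are finitely many families
$Y^1,\ldots,Y^r$, each with $0$ in its support, such that every family with $0$ in its
support is contained in one of them.
\end{lemma}

\begin{proof}
Call an irreducible component of $\Gamma_n$ or $X_n$ \emph{moving} if $x_0$ is
nonconstant on it. Let $n$ be good and let $f$ be general. By
Lemma~\ref{lem:section}(ii), each moving component $Z$ of $\Gamma_n$ contains a point of
$\Gamma_n(f)$ that lies on no other component of $\Gamma_n$. A component of $\Gamma_n(f)$
through this point is contained in $Z$ and in no other component of $\Gamma_n$. Hence
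$\Gamma_n$ has at most $2^\kappa$ moving components. By Lemma~\ref{lem:section}, each has
dimension at most $\kappa$.

For large good $n$ the map $\Gamma_n\to X_N$ is surjective, so every moving component of
$X_N$ is the image of a moving component of $\Gamma_n$. The same two bounds therefore
hold for $X_N$. Now take any positive-dimensional component of $X_N$, and let $x_i$ be its
first nonconstant coordinate. Deleting the first $i$ coordinates embeds it in a moving
component of $X_{N-i}$. This proves $\dim X_N\le\kappa$.

Each moving component of $X_N$ is the image of a moving component of $X_{N+1}$. Their
number is thus nondecreasing and bounded, so it equals some $r$ for all large $N$. From
then on, projection gives a bijection between the moving components of $X_{N+1}$ and those
of $X_N$. Taking inverse limits gives families $Y^1,\ldots,Y^r$. If $0\in\supp Y$, then for
each large $N$ we have $Y_N\subseteq Y^a_N$ for some $a$. One value of $a$ occurs for
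infinitely many $N$, and then $Y\subseteq Y^a$.
\end{proof}

We now treat the families of infinite support, which have no counterpart in \cite{Bell}.

\begin{lemma}\label{lem:curves}
The set $\mathcal C$ of families with infinite support is finite. Its members have
dimension one and are permuted by $\sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1. The shift is injective on $\mathcal C$ and preserves dimension.}
Let $n$ be good, and let $\rho:\Gamma_n\to\Gamma_{n-1}$ delete the first coordinate. Let
$\Delta\subseteq\Gamma_{n-1}$ be the set of points whose fibre has more than one element.
The fibres are linear spaces, so $\Delta$ is the closed locus where they have positive
dimension. Since $f$ is linear in $x_0$, each fibre over $\Delta$ meets $\Gamma_n(f)$.
Thus an irreducible closed subset of $\Delta$ lies in the image of a component of
$\Gamma_n(f)$. By Lemma~\ref{lem:section}(i) it has fewer than $\kappa$ nonconstant
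coordinates.

Let $Y\in\mathcal C$. Then $\sigma Y\in\mathcal C$, and for all large good $n$ the set
$(\sigma Y)_{n-1}$ is not contained in $\Delta$. So $\rho$ has one-point fibres over a dense
open subset of $(\sigma Y)_{n-1}$. Consequently $\dim Y_n=\dim(\sigma Y)_{n-1}$, and $Y_n$
is the only irreducible closed subset of $\Gamma_n$ with image $(\sigma Y)_{n-1}$. Both
claims follow.

\medskip\noindent
\emph{Step 2. Every $Y\in\mathcal C$ has dimension one.}
By Step 1 we may shift $Y$ so that $0\in\supp Y$. Put $e=\dim Y\le\kappa$, and suppose that
$e\ge2$. Since $\dim\sigma^iY=e$ for all $i$, there are $\kappa$ disjoint finite intervals
of coordinates such that the projection of $Y$ to each has dimension $e$. Take a good $n$
beyond all these intervals. The $\kappa$ projections of $Y_n$ are generically finite, so
there is a nonempty open set $U\subseteq Y_n$ on which all of them have finite fibres.

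By Lemma~\ref{lem:section}(ii), for general $f$ there is an irreducible closed set
$W\subseteq Y_n\cap\Gamma_n(f)$ that meets $U$ and has dimension at least $e-1\ge1$. None of
the $\kappa$ projections is constant on $W$. So $W$ has at least $\kappa$ nonconstant
coordinates, contrary to Lemma~\ref{lem:section}(i).

\medskip\noindent
\emph{Step 3. The set $\mathcal C$ is finite.}
Let $Y\in\mathcal C$ and $i\in\supp Y$. Then $\sigma^iY\subseteq Y^a$ for some $a$. This
forces $Y^a\in\mathcal C$, and Step 2 gives $\sigma^iY=Y^a$. As there are infinitely many
such $i$, we have $\sigma^iY=\sigma^jY$ for some $i<j$. By Step 1, $Y=\sigma^{j-i}Y$. Thus
$Y$ is periodic and lies in the orbit of some $Y^a$. There are finitely many such orbits,
and each is finite.
\end{proof}

The remaining families behave like the boxes in \cite[Lemma 4.4]{Bell}.

\begin{lemma}\label{lem:sliding}
There are an integer $H\ge0$ and finite sets $\mathcal E_0,\mathcal E_1,\ldots$ of families
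of finite support with the following properties.
\begin{enumerate}
\item[(i)] If a family has finite support, any two elements of its support differ by at
most $H$.
\item[(ii)] Every member of $\mathcal E_i$ has $i$ in its support. Every family $Y$ of
finite support with $i\in\supp Y$ is contained in a member of $\mathcal E_i$.
\item[(iii)] For all large $i$, the map $E\mapsto\sigma E$ is a bijection
$\mathcal E_{i+1}\to\mathcal E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of those $Y^a$ that have finite support, and choose $H$ so that
their supports lie in $[0,H]$. Then $T=\sigma^{H+1}\Omega$ is a finite set. Suppose that
$Y$ has finite support and $i\in\supp Y$. Then $\sigma^iY\subseteq Y^a$ for some $a$. If
$Y^a$ had infinite support, it would have dimension one and so would equal $\sigma^iY$,
which is impossible. Hence
\begin{equation}\label{eq:omega}
\sigma^iY\subseteq\Omega,
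\end{equation}
and (i) follows.

Put $\Omega_i=\{x\in X:\sigma^ix\in\Omega\}$. Each point of $\Omega_i$ has the form $ut$ with
$u\in\PP^{\times(i+H+1)}$ and $t\in T$, and for fixed $t$ the possible $u$ form a closed set.
We may therefore regard $\Omega_i$ as a projective variety, with one piece for each
$t\in T$. The map $\sigma:\Omega_{i+1}\to\Omega_i$ is a morphism. The irreducible closed
subsets of $\Omega_i$ are exactly the families contained in $\Omega_i$, and they have finite
support. Let $\mathcal E_i$ be the set of components of $\Omega_i$ on which $x_i$ is
nonconstant. Then (ii) follows from \eqref{eq:omega}.

For (iii), call $z\in X$ \emph{left-special} if it has two preimages $az,a'z\in X$ under
$\sigma$. In that case the points $cz$, with $c$ on the line through $a$ and $a'$, form a
family with support $\{0\}$. By \eqref{eq:omega} we get $\sigma^Hz\in T$.

Let $\Pi$ be the finite set of periodic points in the forward orbits of the elements of $T$.
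We claim that there is $i_0$ such that, for $i\ge i_0$, every left-special $z\in\Omega_i$
satisfies $\sigma^iz\in\Pi$. Let $i\ge H$ and put $t=\sigma^Hz\in T$. Since
$\sigma^{i-H}t=\sigma^iz\in\Omega$, we have $\sigma^{i+1}t\in T$. If $t$ is not eventually
periodic, its shifts are distinct, so this can happen for only finitely many $i$. If $t$ is
eventually periodic, then $\sigma^{i-H}t\in\Pi$ for all large $i$. As $T$ is finite, the
claim follows.

Let $\Omega_i^\circ=\{x\in\Omega_i:\sigma^ix\notin\Pi\}$. This set is open in $\Omega_i$, and
its preimage in $\Omega_{i+1}$ is $\Omega_{i+1}^\circ$. So
$\sigma:\Omega^\circ_{i+1}\to\Omega_i^\circ$ is a closed continuous map, and by the claim it
is injective for $i\ge i_0$. The images of the $\Omega_i^\circ$ in the noetherian space
$\Omega_{i_0}^\circ$ form a descending chain of closed sets, which must stabilize. Hence
$\sigma:\Omega^\circ_{i+1}\to\Omega_i^\circ$ is a homeomorphism for all large $i$.

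For such $i$, the shift gives a bijection from the components of $\Omega_{i+1}$ meeting
$\Omega_{i+1}^\circ$ to the components of $\Omega_i$ meeting $\Omega_i^\circ$. Every member
of $\mathcal E_i$ meets $\Omega_i^\circ$, because $\Pi$ is finite and $x_i$ is nonconstant.
Finally, $x_{i+1}$ is nonconstant on $E$ exactly when $x_i$ is nonconstant on $\sigma E$.
This proves (iii).
\end{proof}

With this structure in place, we count components by their first nonconstant coordinate, as
in \cite[Lemma 4.5 and Theorem 4.6]{Bell}.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The dimension bound is in Lemma~\ref{lem:finite}. Take $N$ so large that the curves $Y_N$,
$Y\in\mathcal C$, are distinct and each has two nonconstant coordinates more than $H$ apart.
By Lemma~\ref{lem:sliding}(i), none of them is contained in the projection of a family of
finite support. Hence they are components of $X_N$.

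Let $i<N$. By Lemma~\ref{lem:sliding}(ii), any other component on which $x_i$ is nonconstant
equals $E_N$ for some $E\in\mathcal E_i$. Also, no such $E_N$ lies in one of the curves $Y_N$,
since it would then equal that curve. So the other components on which $x_i$ is nonconstant
are precisely the maximal members of $\{E_N:E\in\mathcal E_i\}$.

For $i,j\ge0$, let $h_d(i,j)$ be the number of maximal members of
$\{E_{i+j+1}:E\in\mathcal E_i\}$ that have dimension $d$ and have $x_0,\ldots,x_{i-1}$
constant. For $d\ge1$ and large $N$ we have shown that
\begin{equation}\label{eq:sum}
B_A^{(d)}(N)=\delta_{d,1}|\mathcal C|+\sum_{i+j=N-1}h_d(i,j).
\end{equation}

Choose $i_1$ so that Lemma~\ref{lem:sliding}(iii) holds for $i\ge i_1$. For such $i$, write
$\mathcal E_i=\{E^{1,i},\ldots,E^{m,i}\}$ with $\sigma E^{a,i+1}=E^{a,i}$, and put
$E^a[i,j]=(E^{a,i})_{i+j+1}$. The number $h_d(i,j)$ is determined by the following finitely
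many quantities:
\begin{itemize}
\item the dimension of $E^a[i,j]$;
\item the indicator of the condition $E^a[i,j]\not\subseteq E^b[i,j]$;
\item the indicator of the condition that one of $x_0,\ldots,x_{i-1}$ is nonconstant on
$E^a[i,j]$.
\end{itemize}
Now $E^a[i,j]$ is obtained from $E^a[i+1,j]$ by deleting the first coordinate, and from
$E^a[i,j+1]$ by deleting the last. So each quantity is a bounded integer-valued function that
is nondecreasing in both $i$ and $j$. Such a function is eventually constant along every row
and column. It is also constant on the quadrant above any point where it attains its maximum.
For each fixed $i<i_1$, the same reasoning applies in the variable $j$ alone.

Hence there are $M$ and $\alpha_d\ge0$ with $h_d(i,j)=\alpha_d$ for all $i,j\ge M$, and $h_d$
is eventually constant when either argument is fixed. For large $N$, the sum in \eqref{eq:sum}
has $N-2M$ terms equal to $\alpha_d$, and its remaining $2M$ terms do not depend on $N$.
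\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
For any function $h\ge0$ on $\mathbb N$, summing along residue classes modulo $k$ gives
\begin{equation}\label{eq:liminf}
\liminf_n\bigl(h(n)-h(n-k)\bigr)\le k\liminf_n h(n)/n.
\end{equation}

(i) For large $n$ we have $\dim(A_n/fA_{n-k})\le\dim A_n-\dim A_{n-k}+D$. So
$\kappa_k(A)\le kC+D$ by \eqref{eq:liminf}.

(ii) The hypothesis says that $\sigma X=X$, and we may assume $X\neq\emptyset$. Let
$J_n\subseteq V^{\otimes n}$ consist of the forms that vanish on $X_n$. Then
$J=\bigoplus J_n$ is an ideal containing $I$, and $\bar A=T(V)/J$ has the same point modules
as $A$. Fix $n$, and choose $\ell\in V$ such that $\ell(x_0)$ does not vanish identically on
any component of $X_n$. If $\ell u\in J_n$, then $u(x_1,\ldots,x_{n-1})$ vanishes on $X_n$.
Since $\sigma X=X$, this gives $u\in J_{n-1}$. Thus
$\dim(\bar A_n/\ell\bar A_{n-1})=\dim\bar A_n-\dim\bar A_{n-1}$, and $\kappa_1(\bar A)\le C$ by
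\eqref{eq:liminf}.

(iii) We may assume $A\ne K$. The minimal primes $P_1,\ldots,P_m$ of $A$ are graded and have
zero intersection, and each $A/P_i$ is right Goldie. None of them is $A_{\ge1}$, since that
ideal contains every proper graded ideal. So $A_{\ge1}\cap\bigcap_{j\ne i}P_j$ has nonzero,
and hence essential, image in $A/P_i$. By a theorem of Goodearl and Stafford
\cite[Theorem 4]{GS}, every essential graded right ideal of a $\mathbb Z$-graded prime right
Goldie ring contains a homogeneous regular element. We thus obtain homogeneous
$f_i\in\bigcap_{j\ne i}P_j$ of positive degree that are regular modulo $P_i$. After taking
powers we may assume that they have the same degree. Their sum is regular in $A$, and (i)
applies with $D=0$.
\end{proof}

\section{Connected components and regularity for automatic words}\label{sec:connected}

In this section $\Lambda\subseteq\Sigma^{\mathbb N}$ is a one-sided subshift, $\mathcal L_N$
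is its set of subwords of length $N$, and $A_\Lambda$ is its monomial algebra. An infinite word
${\bf z}$ is \emph{left-special} if $a{\bf z}\in\Lambda$ for at least two letters $a$.

Let $G_N$ be the graph on $\mathcal L_N$ in which $u$ and $v$ are adjacent when they differ in
exactly one position and $u{\bf z},v{\bf z}\in\Lambda$ for some ${\bf z}$. As noted in
\cite[\S8]{Bell}, the graph $G_N$ and the variety $X_N(A_\Lambda)$ have the same number $c(N)$
of connected components. Indeed, the edges are the one-dimensional extendable boxes, the words
of any extendable box are connected by edges, and the varieties of two boxes meet exactly when
the boxes share a word.

We do not try to describe the paths in $G_N$. Instead we show that the rank of its incidence
matrix is the Hilbert function of a module over a polynomial ring in two variables.

\begin{theorem}\label{thm:connected-subshift}
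If $\Lambda$ has only finitely many left-special infinite words, then there are integers
$\alpha\ge0$ and $\beta$ such that $|\mathcal L_N|-c(N)=\alpha N+\beta$ for all large $N$.
\end{theorem}

\begin{proof}
Let $Q_i$ be the set of pairs $({\bf x},{\bf y})\in\Lambda^2$ that differ in position $i$ and
nowhere else. For such a pair $\sigma^{i+1}{\bf x}$ is left-special, so $Q_i$ is finite. The
shift maps $Q_{i+1}$ to $Q_i$. If two elements of $Q_{i+1}$ have the same image
$({\bf x},{\bf y})$, then ${\bf x}$ and ${\bf y}$ are both left-special and first differ in
position $i$. This is possible for only finitely many $i$. So $Q_{i+1}\to Q_i$ is injective for
large $i$.

Let $M_n$ be the space of $\mathbb Q$-valued functions on $Q_0\sqcup\cdots\sqcup Q_n$. Define
$s,t:M_n\to M_{n+1}$ as follows. The function $t\psi$ is the extension of $\psi$ by zero. The
function $s\psi$ vanishes on $Q_0$ and is given elsewhere by
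\[
(s\psi)({\bf x},{\bf y})=\psi(\sigma{\bf x},\sigma{\bf y}).
\]
These operators commute, so $M=\bigoplus_nM_n$ is a graded $\mathbb Q[s,t]$-module. The space
$tM_n$ consists of all functions in $M_{n+1}$ that vanish on $Q_{n+1}$. For large $n$,
injectivity shows that every function on $Q_{n+1}$ is the restriction of an element of $sM_n$.
Thus $M_{n+1}=sM_n+tM_n$ for large $n$, and $M$ is finitely generated.

For $N\ge1$ and $\phi:\mathcal L_N\to\mathbb Q$, define $\partial\phi\in M_{N-1}$ by
\[
(\partial\phi)({\bf x},{\bf y})=\phi(x_0\cdots x_{N-1})-\phi(y_0\cdots y_{N-1}).
\]
The edges of $G_N$ are exactly the pairs of length-$N$ prefixes of the elements of
$Q_0\sqcup\cdots\sqcup Q_{N-1}$. So $\partial\phi=0$ if and only if $\phi$ is constant on each
component of $G_N$. The image $M'_{N-1}$ of $\partial$ therefore has dimension
$|\mathcal L_N|-c(N)$.

Given $\phi$, define functions on $\mathcal L_{N+1}$ by $\phi'(ua)=\phi(u)$ and
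$\phi''(au)=\phi(u)$, where $a$ denotes a letter. Then $\partial\phi'=t\,\partial\phi$ and
$\partial\phi''=s\,\partial\phi$. Hence $M'=\bigoplus_nM'_n$ is a graded submodule of $M$, and it
is finitely generated because $\mathbb Q[s,t]$ is noetherian. By Hilbert's theorem, $\dim M'_n$
is eventually a polynomial in $n$ of degree at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
We use the usual counting argument for left-special words; see \cite{DDMP} and
\cite[Lemma 4.1]{Bell}. Suppose that $\Lambda_{\bf w}$ has $m$ distinct left-special infinite
words. For large $n$ their length-$n$ prefixes are distinct, and each has two left extensions.
At most one subword of length $n$ has no left extension. So
$p_{\bf w}(n+1)-p_{\bf w}(n)\ge m-1$ for large $n$, which gives
$m\le1+\liminf p_{\bf w}(n)/n$. Theorem~\ref{thm:connected-subshift} now gives the formula.

If ${\bf w}$ is $k$-automatic, then $p_{\bf w}(n)=O(n)$ \cite{ASbook} and $p_{\bf w}$ is
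$k$-regular \cite{CRS}. Eventually affine integer sequences are $k$-regular, and $k$-regular
sequences are closed under subtraction. So $c(N)$ is $k$-regular.
\end{proof}

\section{Sharpness: a prime algebra of quadratic growth}\label{sec:sharpness}

We now prove Theorem~\ref{thm:prime}. The algebra is built from words with nested brackets in
two colours. A bracket and its partner must have the same colour, and that colour is forgotten
once both are present. Forgetting colours keeps the growth quadratic, while a point module
turns out never to contain both members of a pair.

The brackets multiply as in the polycyclic monoid of Nivat and Perrot \cite{NP}, which also
underlies Krieger's Dyck shift \cite{Kr}. The nesting was suggested by the ``rainbow'' states of
spin chains \cite{RRS}. Sparse markers are used to locate a window, as in \cite[\S6]{Bell}.

We use the letters $\ta,\tb,\tL,\tR$, where $\tL$ and $\tR$ are opening and closing brackets,
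matched within a word in the usual way. A word is \emph{balanced} if all its brackets are matched.
Put $g_j=20^j$, let $w_0$ be the empty word, and define balanced words by
\[
w_{j+1}=\tL\,\ta^{g_j}\,w_j\,\ta^{g_j}\,w_j\,\ta^{g_j}\,\tb\,\ta^{g_j}\,\tR.
\]
Let $\mathcal L$ be the set of subwords of the $w_j$. A \emph{mark} is an occurrence of a letter
other than $\ta$. Induction on $l$ gives the following separation property.
\begin{equation}\label{eq:separation}
\parbox{0.85\linewidth}{For $l\ge j$, the word $w_l$ consists of copies of $w_j$ and single
marks, separated from one another by runs of at least $g_j$ letters $\ta$.}
\end{equation}

A \emph{coloured word} is a word of $\mathcal L$, called its \emph{skeleton}, together with a
colour $1$ or $2$ on each unmatched bracket. The product of two coloured words is zero if their
concatenation is not in $\mathcal L$, or if it matches two brackets of different colours.
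Otherwise it is the concatenation, with the colours erased from the newly matched brackets. This
product is associative, since either way of forming a triple product applies the same rule to the
triple concatenation.

Let $A$ be the $K$-algebra with the coloured words as a basis, graded by length. It is generated
by $\Sigma=\{\ta,\tb,\tL_1,\tL_2,\tR_1,\tR_2\}$. Whenever $u\in\Sigma^*$ has balanced skeleton, we
have
\begin{equation}\label{eq:relation}
\tL_i\,u\,\tR_{i'}=\delta_{i,i'}\,\tL_1\,u\,\tR_1\qquad(i,i'\in\{1,2\}).
\end{equation}

\begin{lemma}\label{lem:growth}
For all $n\ge1$ we have $\dim A_n\le48n$.
\end{lemma}

\begin{proof}
A balanced word $v$ has $|v|+1$ \emph{cuts}, namely its two ends and the places between
consecutive letters. Let $e(c)$ be the number of brackets that are open at the cut $c$, and put
$T(v)=\sum_c4^{e(c)}$. In $w_{j+1}$ the two ends have $e=0$, the cuts of the two copies of $w_j$
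have $e$ increased by one, and the other $4g_j$ cuts have $e=1$. Thus
\[
T(w_0)=1,\qquad T(w_{j+1})=2+8\,T(w_j)+16g_j,
\]
and $T(w_j)\le2g_j$ by induction.

Choose $j\ge0$ with $g_j/20<n\le g_j$. By \eqref{eq:separation}, a word of length $n$ in
$\mathcal L$ either has at most one mark or is a subword of $v=\ta^nw_j\ta^n$. Words with at most
one mark give at most $5n+1$ coloured words. The subword of $v$ between cuts $c$ and $c'$ has at
most $e(c)+e(c')$ unmatched brackets, so its number of colourings is at most
\[
2^{e(c)+e(c')}\le\tfrac12\bigl(4^{e(c)}+4^{e(c')}\bigr).
\]
Summing over the subwords of length $n$ gives at most
$T(v)=T(w_j)+2n\le42n$. The total is at most $47n+1$.
\end{proof}

\begin{lemma}\label{lem:prime}
The algebra $A$ is prime.
\end{lemma}

\begin{proof}
By passing to components of top degree, it suffices to show that $fAf'\ne0$ for nonzero
homogeneous $f$ and $f'$. Let $u$ be a coloured word appearing in $f$. For all large $j$ its
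skeleton occurs in $w_j$, and we can choose coloured words $v_1,v_2$ with $v_1uv_2=w_j$ in $A$.
Let $u'\ne u$ be a coloured word of the same length. If $u'$ has a different skeleton, then
$v_1u'v_2\neq w_j$. If it has the same skeleton, then $v_1u'v_2=0$, because every bracket of $w_j$
is matched. So $w_j$ has nonzero coefficient in $v_1fv_2$.

Taking $j$ large enough, we likewise find $v_3,v_4$ such that $w_j$ has nonzero coefficient in
$v_3f'v_4$. The word $w_j\ta^{g_j}w_j$ lies in $\mathcal L$. Its coefficient in
$v_1fv_2\,\ta^{g_j}\,v_3f'v_4$ is the product of these two coefficients, and so is nonzero.
\end{proof}

We next find all the point modules. Define
\[
z_j=\ta\ta\prod_{i=0}^{j-1}\bigl(\ta^{g_i}\,\tb\,\ta^{g_i}\,\tR\bigr)\quad(j\ge1),
\qquad {\bf z}=\lim_jz_j.
\]
Induction gives $|z_j|\le g_j/2$. Two consecutive marks of ${\bf z}$, together with the run of
letters $\ta$ between them, form a word that occurs only once in ${\bf z}$. Hence a subword of
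${\bf z}$ with at least two marks determines its position.

\begin{lemma}\label{lem:points}
Let $\Lambda\subseteq\Sigma^{\mathbb N}$ consist of the words with at most one mark and all
colourings of the shifts of ${\bf z}$. Then $A$ has the same point modules as the monomial algebra
$A_\Lambda$.
\end{lemma}

\begin{proof}
Let $x\in X$, let $u\in\Sigma^m$ have balanced skeleton, and let $t\ge0$. Choose vectors
representing the points $x_i$, and consider the $2\times2$ matrix with entries
\[
x_t(\tL_i)\,u(x_{t+1},\ldots,x_{t+m})\,x_{t+m+1}(\tR_{i'}).
\]
It has rank at most one, and by \eqref{eq:relation} it is a scalar matrix. So it is zero. Thus
every point module is annihilated by the ideal $J$ spanned by the coloured words that contain a
matched pair. The quotient $A/J$ is the monomial algebra whose nonzero monomials are the colourings
of the words in $\mathcal L$ with no matched pair.

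By \S\ref{sec:background}, it remains to determine the infinite words ${\bf y}$ over
$\{\ta,\tb,\tL,\tR\}$ that have no matched pair and have all their subwords in $\mathcal L$. Words
with at most one mark have these properties. So do the shifts of ${\bf z}$, since $z_j$ is a suffix
of $w_j$. Now let ${\bf y}$ be such a word with at least two marks.

Suppose that ${\bf y}$ contains an $\tL$. Choose $j$ so that this $\tL$ and one further mark lie
among the first $g_j$ letters of ${\bf y}$. The prefix of ${\bf y}$ of length $g_j+|w_j|$ occurs in
some $w_l$ with $l\ge j$. By \eqref{eq:separation}, the two marks lie in one copy of $w_j$. This copy
contains the partner of our $\tL$, and the partner lies within the prefix. This is a contradiction.

So ${\bf y}$ contains no $\tL$. By induction on $j\ge1$, each maximal $\tL$-free subword of $w_j$ is
a power of $\ta$ or a prefix of ${\bf z}$, and the last one is $z_j$. Hence every prefix of ${\bf y}$
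occurs in ${\bf z}$. The prefixes with at least two marks must all occur at the same position, so
${\bf y}$ is a shift of ${\bf z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
By Lemmas~\ref{lem:growth}, \ref{lem:prime} and \ref{lem:points}, it remains to count the maximal
extendable boxes of $\Lambda$. Consider an infinite box $S_0S_1\cdots\subseteq\Lambda$.

Suppose that it contains a colouring of $\sigma^i{\bf z}$. Changing one letter within the box gives
a word of $\Lambda$ with infinitely many marks, which is a colouring of some $\sigma^{i'}{\bf z}$.
Since ${\bf z}$ is not eventually periodic, $i'=i$. So all words of the box have skeleton
$\sigma^i{\bf z}$. If the box contains no such colouring, then all its words have at most one mark,
and it is contained in $\ta^i\Sigma\,\ta^\infty$ for some $i$.

Truncating, we find that the maximal extendable $N$-boxes are of two kinds.
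\begin{itemize}
\item There are the $N$ boxes $\ta^i\Sigma\,\ta^{N-1-i}$, each of dimension $5$.
\item For each $i\ge0$ such that the length-$N$ window of ${\bf z}$ at position $i$ has at least two
marks, there is the box of all colourings of that window. Its dimension is the number of letters
$\tR$ in the window. Distinct values of $i$ give disjoint boxes.
\end{itemize}
If $N\ge g_j$ with $j\ge1$, the window at position $0$ contains $z_j$, so $\dim X_N(A)\ge j$. This
proves (i).

For (ii), fix $d\ge1$, let $j>d$, and suppose that $g_j/2\le N\le g_j$. Each mark of ${\bf z}$ beyond
$z_j$ is separated from its neighbouring marks by at least $g_j$ letters $\ta$. So a length-$N$ window
with at least two marks begins inside $z_j$. Since $|z_j|\le N\le g_j$, every window that begins
inside $z_j$ consists of a suffix of $z_j$ followed by a power of $\ta$. The number of suffixes of
$z_j$ with at least two marks and exactly $d$ letters $\tR$ is
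\[
m_{d,j}=
\begin{cases}
g_{j-1}+1&\text{if }d=1,\\
2g_{j-d}+2&\text{if }d\ge2.
\end{cases}
\]
Consequently
\[
B_A^{(d)}(N)=\delta_{d,5}N+m_{d,j}\qquad\text{for }g_j/2\le N\le g_j.
\]
The values of $B_A^{(d)}(N)/N$ at $N=g_j/2$ and $N=g_j$ differ by $m_{d,j}/g_j\ge20^{-d}$. This holds
for every $j>d$, so the ratio has no limit.
\end{proof}

We close the section by checking that the order of growth in Theorem~\ref{thm:prime}(i) is optimal.
Let $A$ be any graded algebra with $\dim\PP\ge1$, let $W$ be a component of $X_N(A)$, and use the
notation from the proof of Lemma~\ref{lem:geometry}(i). For at least $\dim W/\dim\PP$ indices $i$, the
space $U_i$ contains an element that is transcendental over the field generated by
$U_0,\ldots,U_{i-1}$. At each such index the dimension of $U_0\cdots U_i$ is at least twice that of
$U_0\cdots U_{i-1}$. Since $W\subseteq\PP(A_N^*)$, we obtain
\[
\dim W\le(\dim A_1-1)\log_2\dim A_N.
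\]
Hence $\dim X_N(A)=O(\log N)$ for every graded algebra of polynomial growth.

\section{Questions}\label{sec:questions}

The construction in \S\ref{sec:sharpness} imposes new relations at every scale, which leaves open the
following case of Bell's question.

\begin{question}
Let $A$ be a finitely presented semiprime graded algebra of quadratic growth. Is $B_A^{(d)}(N)$
eventually affine for every $d\ge1$?
\end{question}

In our example the component counts oscillate, but they remain linearly bounded. We do not know whether
this is forced.

\begin{question}
If $A$ is a prime graded algebra of quadratic growth, must $B_A^{(d)}(N)=O(N)$ for every $d\ge1$?
\end{question}

\end{document}
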